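\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}

\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Kb}[1]{\mathscr{K}^{\rm b}(#1)}
\newcommand{\proj}[1]{#1\mbox{\rm -proj}}
\newcommand{\gh}{\mathsf{gh}}
\newcommand{\cogh}{\mathsf{cogh}}
\newcommand{\fgh}{\mathsf{Fgh}}
\newcommand{\fcogh}{\mathsf{Fcogh}}
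\newcommand{\pgh}{\mathsf{Pgh}}
\newcommand{\pcogh}{\mathsf{Pcogh}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\xrightarrow{\;#1\;}}

\title{The smallest ghost ideals for derived equivalences\\ from approximation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Hu showed that a symmetric approximation sequence yields a derived equivalence between two endomorphism rings modulo coghosts and ghosts. We find necessary and sufficient conditions for a sequence to induce this equivalence, and determine all pairs of ideals that can be used in it. For mutation triangles in algebraic or topological triangulated categories there is a least pair. It is obtained from the factorizable ghost and coghost ideals by replacing intersections of ideals with products. The same holds in linear weakly $n$-angulated categories under a smoothness condition. It does not hold in all triangulated categories: we construct counterexamples by deforming categories of perfect complexes.
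\end{abstract}

\section{Introduction}

Many derived equivalences are found by exchanging one direct summand of an object and comparing the two endomorphism rings. The exchange is usually described by a complex
\[
\xi:\qquad X\lraf{f_0}M_1\lraf{f_1}\cdots\lraf{f_{n-1}}M_n\lraf{f_n}Y,\qquad n\geq1,\quad M_i\in\add(M),
\]
in an additive category $\C$, where $f:=f_0$ is a left and $g:=f_n$ is a right $\add(M)$-approximation. The rings to be compared are
\[
\Lambda:=\End_\C(M\oplus X)\quad\mbox{and}\quad\Gamma:=\End_\C(M\oplus Y).
\]
Hu and Xi \cite{HX} proved that they are derived equivalent when $\xi$ is a short exact sequence. For triangles this is false in general. Dugas \cite[Theorem 4.1]{Du} proved it in algebraic triangulated categories when $f$ and $g$ are approximations with respect to all shifts of $M$. Hu, Koenig and Xi \cite{HKX} and Chen \cite{Ch1} passed to quotient rings instead.

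Chen and Hu \cite{CH} explained these quotients in terms of ghosts. Let $\gh_M$ and $\cogh_M$ be the ideals of morphisms annihilated by $\C(M,-)$ and $\C(-,M)$, respectively, and let $\F_M$ be the ideal of morphisms factorizing through $\add(M)$. Their main theorem says that $\Lambda/\cogh_M$ and $\Gamma/\gh_M$ are derived equivalent if $\xi$ is a symmetric approximation sequence. For an angle in a weakly $(n+2)$-angulated category, they reduce the ideals to
\[
\fcogh_M:=\F_M\cap\cogh_M\quad\mbox{and}\quad\fgh_M:=\gh_M\cap\F_M .
\]
Pan \cite{Pan} extended this, with the same ideals, to $n$-exangulated categories. For exact sequences without approximation properties, there are equivalences between subrings \cite{Ch2,Pan}.

The purpose of this paper is to decide exactly which hypotheses are needed and how small the ideals can be. The equivalences above are given by the complex $M\oplus T$, where $T$ is obtained from $\xi$ by deleting $Y$. We call ideals $I\subseteq\Lambda$ and $J\subseteq\Gamma$ a \emph{$\xi$-pair} if $M\oplus T$ is a tilting complex over $\Lambda/I$ with endomorphism ring $\Gamma/J$, compatibly with $M$ and $g$ (Definition \ref{def-pair}).

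Two more notions are needed. The complex $\xi$ is \emph{$M$-exact} if $\C(M,\xi)$ and $\C(\xi,M)$ are exact at $M_1,\dots,M_n$. A \emph{linking ring} is a ring of chain endomorphisms of $\xi$ containing the identity and all null-homotopic maps. It is \emph{full} if it maps onto both $\End_\C(X)$ and $\End_\C(Y)$.

\begin{Theo}[=Theorems \ref{thm-link} and \ref{thm-converse}]\label{intro-1}
Let $\xi$ be a complex in an additive category, with $M_i\in\add(M)$.

$(1)$ If $\xi$ is $M$-exact, then every linking ring $S$ determines derived equivalent subquotients $\Lambda_S/I_S$ of $\Lambda$ and $\Gamma_S/J_S$ of $\Gamma$. No approximation property is required.

$(2)$ Let $f$ and $g$ be left and right $\add(M)$-approximations, and let $I\subseteq\Lambda$ and $J\subseteq\Gamma$ be ideals meeting $\End_\C(M)$ in zero. Then $(I,J)$ is a $\xi$-pair if and only if $\xi$ is $M$-exact and $(I,J)=(I_S,J_S)$ for a full linking ring $S$.
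\end{Theo}

Arbitrary $\xi$-pairs are classified by applying (2) in a quotient category. The largest linking ring gives the main theorem of \cite{CH}, under weaker hypotheses which are also necessary (Corollary \ref{cor-largest}). The endomorphism ring of an angle gives the ideals $\fcogh_M$ and $\fgh_M$.

The latter ideals are still not the smallest ones. Composing morphisms from left to right, define the products
\[
\pcogh_M:=\F_M\cdot\cogh_M\subseteq\fcogh_M,\qquad \pgh_M:=\gh_M\cdot\F_M\subseteq\fgh_M,
\]
and put $I_0:=\pcogh_M(M\oplus X)$ and $J_0:=\pgh_M(M\oplus Y)$. A \emph{mutation triangle} is a triangle whose first morphism is a left, and whose second morphism is a right, $\add(M)$-approximation. A triangulated category \emph{has a model} if it is equivalent to a full triangulated subcategory of the homotopy category of a stable $\infty$-category. All algebraic and all topological triangulated categories have models.

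\begin{Theo}[=Proposition \ref{prop-least}, Theorems \ref{thm-model} and \ref{thm-smooth}]\label{intro-2}
Let $f$ and $g$ be left and right $\add(M)$-approximations. Then every $\xi$-pair contains $(I_0,J_0)$. Suppose that one of the following holds.

{\rm(a)} $\C$ is a triangulated category with a model, and $\xi$ is part of a mutation triangle or, more generally, an $M$-exact splice of $n$ mutation triangles.

{\rm(b)} $\C$ is a weakly $(n+2)$-angulated category over a field $k$, the complex $\xi$ is part of an $(n+2)$-angle, and $\End_\C(X)/\F_M(X)$ is quasi-free, for instance $k$ or a path algebra.

\noindent Then $(I_0,J_0)$ is itself a $\xi$-pair. In particular,
\[
\frac{\End_\C(M\oplus X)}{\pcogh_M(M\oplus X)}\quad\mbox{and}\quad\frac{\End_\C(M\oplus Y)}{\pgh_M(M\oplus Y)}
\]
are derived equivalent. Moreover, there is an order isomorphism from the ideals between $I_0$ and $\cogh_M(M\oplus X)$ to the ideals between $J_0$ and $\gh_M(M\oplus Y)$, under which corresponding ideals form $\xi$-pairs.
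\end{Theo}

In these cases, $\xi$ induces a derived equivalence between $\Lambda$ and $\Gamma$ themselves if and only if $\C(M,f)$ and $\C(g,M)$ are injective. This contains \cite[Theorem 4.1(2)]{Du}. The case $n=1$ of (a) rests on the use of well-behaved morphisms of triangles, an idea due to Neeman \cite{Ne1} which Dugas applied to derived equivalences.

One would like (a) to hold without a model, as the theorems of Chen and Hu do. It does not, even if arbitrary derived equivalences are allowed.

\begin{Theo}[=Theorem \ref{thm-counter}]\label{intro-3}
There is a triangulated category with a mutation triangle such that $I_0=0$ and $J_0=0$, but $\Lambda$ and $\Gamma$ are not derived equivalent. The category can be chosen to have finite morphism sets, or to be linear over any given field of characteristic zero.
\end{Theo}

Section 2 fixes notation. Theorems \ref{intro-1}, \ref{intro-2} and \ref{intro-3} are proved in Sections 3, 4 and 5, and Section 6 compares the various ideals in examples.

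\section{Preliminary}

This section collects the notation and the standard facts used later.

\subsection{Conventions}

We follow the conventions of \cite{CH}. The composite of $a:U\to U'$ and $b:U'\to U''$ is $ab$, and modules are left modules. Subrings contain the identity. The category $\add(U)$ consists of the direct summands of finite direct sums of copies of $U$. We identify ideals of the ring $\End_\C(U)$ with ideals of the category $\add(U)$, and abbreviate $I(U,U)$ to $I(U)$. The letter $D$ always denotes an object of $\add(M)$.

\subsection{Complexes and derived equivalences}

A complex $P$ in $\Kb{\proj{A}}$ is \emph{tilting} if there are no nonzero morphisms $P\to P[i]$ for $i\neq0$, and $\add(P)$ generates $\Kb{\proj{A}}$ as a triangulated category. By Rickard's theorem \cite[Theorem 6.4]{Ri}, the rings derived equivalent to $A$ are the endomorphism rings of tilting complexes over $A$. If $\A=\add(U)$, then $\A(U,-)$ identifies $\Kb{\A}$ with a full subcategory of $\Kb{\proj{\End_\A(U)}}$.

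Throughout, $\xi$, $f$, $g$, $\Lambda$ and $\Gamma$ are as in the introduction. Approximation properties are assumed only when stated. We number the terms of $\xi$ as $\xi^0=X,\dots,\xi^{n+1}=Y$. Let $E$ be the ring of chain endomorphisms $\phi=(\phi^0,\dots,\phi^{n+1})$ of $\xi$. Its ideal $H$ of null-homotopic maps consists of the maps $\partial s$, where
\[
(\partial s)^i=s^if_{i-1}+f_is^{i+1},\qquad s^i:\xi^i\lra\xi^{i-1}\quad(1\leq i\leq n+1),
\]
and undefined terms are zero. We write $\lambda(u):=(u,0,\dots,0)$ and $\rho(v):=(0,\dots,0,v)$.

Let $T$ be the complex $X\to M_1\to\cdots\to M_n$ with $M_n$ in degree zero, and let $\iota:M_n\to T$ be the inclusion. Each $\phi\in E$ restricts to a chain endomorphism $\phi|_T=(\phi^0,\dots,\phi^n)$ of $T$.

\begin{Def}\label{def-pair}
Let $I\subseteq\Lambda$ and $J\subseteq\Gamma$ be ideals with $I(M)=J(M)$, and put $\A:=\add(M\oplus X)/I$. We call $(I,J)$ a \textbf{$\xi$-pair} if $M\oplus T$ is a tilting complex over $\Lambda/I$, and there is a ring isomorphism
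\[
\alpha:\Gamma/J\lra\End_{\Kb{\A}}(M\oplus T)
\]
which is the identity on $\End_\C(M)/I(M)$ and sends $cg$ to $c\iota$ for all $c:M\to M_n$.
\end{Def}

For a $\xi$-pair, the rings $\Lambda/I$ and $\Gamma/J$ are derived equivalent.

\subsection{Approximations and ghosts}\label{sec-ghost}

The morphism $f$ is a \emph{left $\add(M)$-approximation} if $\C(f,M)$ is surjective, and $g$ is a \emph{right $\add(M)$-approximation} if $\C(M,g)$ is surjective. Suppose that both hold. A morphism $a$ ending in $X$ is then a coghost if and only if $af=0$, and a morphism $b$ starting in $Y$ is a ghost if and only if $gb=0$. Coghosts ending in $\add(M)$ and ghosts starting in $\add(M)$ are zero \cite[Lemma 2.1]{CH}.

An element of $\pcogh_M$ is a composite $U\to D\to U'$ whose second factor is a coghost. If $U=X$, then the first factor factorizes through $f$. Hence $I_0$ is the ideal of $\Lambda$ generated by $\cogh_M(M,X)$. Dually, $J_0$ is the ideal of $\Gamma$ generated by $\gh_M(Y,M)$. Explicitly,
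\begin{equation}\label{eq-I0}
I_0(X)=\{fa\mid a:M_1\to X,\ af=0\},\qquad J_0(Y)=\{bg\mid b:Y\to M_n,\ gb=0\}.
\end{equation}
In particular, $I_0=0$ if and only if $\C(M,f)$ is injective, and $J_0=0$ if and only if $\C(g,M)$ is injective.

\section{Linking rings and derived equivalences}

In this section $\C$ is any additive category. We construct a derived equivalence from each linking ring, and then show that all $\xi$-pairs arise in this way.

\begin{Def}
The complex $\xi$ is \textbf{$M$-exact} if $\C(M,\xi)$ and $\C(\xi,M)$ are exact at the terms given by $M_1,\dots,M_n$. A \textbf{linking ring} is a subring $S\subseteq E$ containing $H$. Its images in $\End_\C(X)$ and $\End_\C(Y)$ are denoted by $S_X$ and $S_Y$. It is \textbf{full} if $S_X=\End_\C(X)$ and $S_Y=\End_\C(Y)$.
\end{Def}

For a linking ring $S$, put
\begin{align*}
\Lambda_S&:=\begin{pmatrix}\End_\C(M)&\C(M,X)\\ f\,\C(M_1,M)&S_X\end{pmatrix},&
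I_S&:=\begin{pmatrix}0&\{a\mid af=0\}\\0&\{u\mid\lambda(u)\in S\}\end{pmatrix},\\
\Gamma_S&:=\begin{pmatrix}\End_\C(M)&\C(M,M_n)\,g\\ \C(Y,M)&S_Y\end{pmatrix},&
J_S&:=\begin{pmatrix}0&0\\ \{b\mid gb=0\}&\{v\mid\rho(v)\in S\}\end{pmatrix}.
\end{align*}
The lower right entries of $I_S$ and $J_S$ are denoted by $I_S(X)$ and $J_S(Y)$.

We have $S_Xf\subseteq f\End_\C(M_1)$, and $I_S(X)$ is an ideal of $S_X$ with $I_S(X)f=0$. For $a:M_1\to X$, the map $(fa,af,0,\dots,0)$ lies in $H$. Thus $fa\in S_X$, and $fa\in I_S(X)$ if $af=0$. These facts show that $\Lambda_S$ is a subring of $\Lambda$ with ideal $I_S$. Dually, $\Gamma_S$ is a subring of $\Gamma$ with ideal $J_S$.

\begin{Theo}\label{thm-link}
Let $\xi$ be $M$-exact and let $S$ be a linking ring. Then $\Lambda_S/I_S$ and $\Gamma_S/J_S$ are derived equivalent. If $S$ is full and $f$, $g$ are left and right $\add(M)$-approximations, then $\Lambda_S=\Lambda$, $\Gamma_S=\Gamma$, and $(I_S,J_S)$ is a $\xi$-pair.
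\end{Theo}

The proof uses the following form of the comparison lemma.

\begin{Lem}\label{lem-htp}
Let $\xi$ be $M$-exact.

$(1)$ If $t=(t^0,\dots,t^n)$ is a chain endomorphism of $T$ over $\C$ with $t^0=0$, then $t=(\partial s)|_T$ for some $s$ with $s^1=0$.

$(2)$ If $\phi\in E$ and $\phi^{n+1}=0$, then $\phi=\partial s+\lambda(u)$ for some $u$ and some $s$ with $s^{n+1}=0$.
\end{Lem}

\begin{proof}
(1) Put $s^1=0$. Let $1\leq i\leq n$, and suppose that $s^1,\dots,s^i$ satisfy $t^j=(\partial s)^j$ for $j<i$. Then
\[
f_{i-1}(t^i-s^if_{i-1})=(t^{i-1}-f_{i-1}s^i)f_{i-1}=s^{i-1}f_{i-2}f_{i-1}=0 .
\]
Since $\C(\xi,M_i)$ is exact at $M_i$, there is $s^{i+1}$ with $t^i-s^if_{i-1}=f_is^{i+1}$.

(2) Apply the dual of (1) to $(\phi^1,\dots,\phi^{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-link}]
Adjoin to $\add(M)$ a new object, again called $X$, with
\[
\A(D,X):=\C(D,X)/\{a\mid af=0\},\quad \A(X,D):=f\,\C(M_1,D),\quad \A(X,X):=S_X/I_S(X).
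\]
The facts noted before the theorem show that composition in $\C$ induces a composition of these morphisms. Closing under finite direct sums, we get an additive category $\A$ with $\End_\A(M\oplus X)=\Lambda_S/I_S$. We regard $T$ as an object of $\K:=\Kb{\A}$.

First we show that $M\oplus T$ is tilting; compare \cite[Lemma 3.3]{CH}. By $M$-exactness and the definition of $\A$, the complexes $\A(M,T)$ and $\A(T,M)$ have cohomology only in degree zero. Thus
\[
\K(M,T[i])=0=\K(T,M[i])\qquad(i\neq0).
\]
Let $i>0$. The complex $T[i]$ is an iterated extension of $X[n+i]$ and the $M_j[n-j+i]$. There are no nonzero morphisms in either direction between $T$ and these objects. For $X[n+i]$ this holds for degree reasons, and for the others it was just shown. Hence $\K(T,T[i])=0=\K(T[i],T)$. Also, $X$ lies in the triangulated subcategory generated by $T$ and $\add(M)$. So $M\oplus T$ is tilting.

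To compute its endomorphism ring we construct, as in \cite{CH}, two surjections with the same kernel. Let $C$ be the complex $M\xrightarrow{1}M$ in positions $n$ and $n+1$. Chain maps $C\to\xi$ correspond to morphisms $c:M\to M_n$, and chain maps $\xi\to C$ correspond to morphisms $b:Y\to M$. So a chain endomorphism of $C\oplus\xi$ is a quadruple $(m,c,b,\phi)$ with $m\in\End_\C(M)$ and $\phi\in E$. Endomorphisms of $\xi$ factorizing through $C$ lie in $H$. Hence the quadruples with $\phi\in S$ form a ring $\tilde S$. Keeping only position $n+1$, or deleting it, gives ring homomorphisms
\begin{align*}
\theta&:\tilde S\lra\Gamma_S/J_S,&(m,c,b,\phi)&\longmapsto\begin{pmatrix}m&cg\\ b&\phi^{n+1}\end{pmatrix},\\
\psi&:\tilde S\lra\End_\K(M\oplus T),&(m,c,b,\phi)&\longmapsto\begin{pmatrix}m&c\iota\\ gb&\phi|_T\end{pmatrix}.
\end{align*}
Here $gb$ stands for the chain map $T\to M$ with that component in degree zero.

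The map $\theta$ is surjective by definition. For $\psi$, note that every chain map $M\to T$ has the form $c\iota$, and every chain map $T\to M$ has the form $gb$ by $M$-exactness. A chain endomorphism of $T$ over $\A$ is represented by a chain endomorphism $t$ over $\C$ with $t^0\in S_X$, because $\A(X,M_1)\subseteq\C(X,M_1)$. Choose $\phi\in S$ with $\phi^0=t^0$. By Lemma \ref{lem-htp}(1), we have $t=(\phi+\partial s)|_T$ for some $s$. Thus $\psi$ is surjective.

Finally we compare the kernels entry by entry. Both maps are injective on $m$, and both annihilate $b$ exactly when $gb=0$. The map $c\iota$ is null-homotopic exactly when $c$ factorizes through $f_{n-1}$, that is, when $cg=0$.

Let $\phi\in S$ and $v:=\phi^{n+1}$. Then $\phi|_T$ is null-homotopic over $\A$ if and only if
\begin{equation}\label{eq-null}
\phi=\partial s+\lambda(u)+\rho(v)\quad\mbox{for some $u\in I_S(X)$ and some $s$ with $s^{n+1}=0$}.
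\end{equation}
If \eqref{eq-null} holds, then $\rho(v)\in S$. Conversely, suppose that $\rho(v)\in S$. Lemma \ref{lem-htp}(2) gives $\phi-\rho(v)=\partial s+\lambda(u)$ with $s^{n+1}=0$. Then $\lambda(u)\in S$, so \eqref{eq-null} holds.

Therefore $\theta$ and $\psi$ have the same kernel, and $\Gamma_S/J_S\cong\End_\K(M\oplus T)$. This isomorphism fixes $\End_\C(M)$ and sends $cg$ to $c\iota$, which gives the last assertion.
\end{proof}

\begin{Theo}\label{thm-converse}
Let $f$ and $g$ be left and right $\add(M)$-approximations, and let $(I,J)$ be a $\xi$-pair with $I(M)=0$. Then $\xi$ is $M$-exact and $(I,J)=(I_S,J_S)$ for a full linking ring $S$.
\end{Theo}

\begin{proof}
Let $\A$ and $\alpha$ be as in Definition \ref{def-pair}, and put $\K:=\Kb{\A}$ and $\B:=\add(M\oplus Y)/J$. By additivity, $\alpha$ gives bijections $\B(D,Y)\to\K(D,T)$ and $\B(Y,D)\to\K(T,D)$ for all $D\in\add(M)$. They are compatible with composition, and $\alpha(g)=\iota$. Since $M\oplus T$ is tilting, we obtain exact sequences
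\begin{gather*}
0\lra\A(D,X)\lra\C(D,M_1)\lra\cdots\lra\C(D,M_n)\lra\B(D,Y)\lra0,\\
0\lra\B(Y,D)\lra\C(M_n,D)\lra\cdots\lra\C(M_1,D)\lra\A(X,D)\lra0,
\end{gather*}
in which all maps are induced by the $f_i$.

If $c:D\to M_n$ and $cg\in J$, then $c$ factorizes through $f_{n-1}$, so $cg=0$. Hence the first sequence shows that $\C(D,\xi)$ is exact at all the $M_i$. It also shows that $I(D,X)=\{a\mid af=0\}$ and, since $g$ is an approximation, that $J(D,Y)=0$. In the same way, the second sequence shows that $\C(\xi,D)$ is exact at the $M_i$, that $J(Y,D)=\{b\mid gb=0\}$, and that $I(X,D)=0$.

Consider the subring
\[
S:=\{\phi\in E\mid\alpha(\phi^{n+1})=\phi|_T\mbox{ in }\K\}.
\]
It contains every $\partial s$ with $s^{n+1}=0$. For $b:Y\to M_n$ we have $\alpha(bg)=\alpha(b)\iota$ and $\iota\alpha(b)=gb$, so $(0,\dots,0,gb,bg)\in S$. Thus $S$ is a linking ring.

Since $I(X,M_1)=0$, every endomorphism of $T$ in $\K$ is represented by a chain map $t$ over $\C$. Suppose that $v\in\End_\C(Y)$ satisfies $\alpha(v)=t$ in $\K$. Then
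\[
\alpha(gv)=\iota t=t^n\iota=\alpha(t^ng).
\]
As $J(M_n,Y)=0$, we get $gv=t^ng$, and so $(t,v)\in S$. Hence every $v$ and every $t$ extends to an element of $S$. Every endomorphism of $X$ extends to some $t$, because $f$ is an approximation and $\xi$ is $M$-exact. So $S$ is full.

The equality $J_S(Y)=J(Y)$ and the inclusion $I(X)\subseteq I_S(X)$ follow from the definition of $S$, using $gJ(Y)=0$ and $I(X)f=0$. Conversely, let $u\in I_S(X)$. There is a triangle
\[
T'\lra T\lraf{q}X[n]\lra T'[1],\qquad T':=(M_1\to\cdots\to M_n).
\]
Since $uf=0$, we may view $u$ as a chain map $X[n]\to T$, and $qu=\lambda(u)|_T=0$ in $\K$. The complex $T'[1]$ is an iterated extension of objects $D[j]$ with $j>0$, so $\K(T'[1],T)=0$. Hence $u=0$ in $\K(X[n],T)$. There are no nonzero homotopies from $X[n]$ to $T$, and therefore $u\in I(X)$.
\end{proof}

\noindent\emph{Remark.} Let $(I,J)$ be an arbitrary $\xi$-pair, and let $\mathcal N$ be the ideal of $\C$ generated by $I(M)=J(M)$. Then $\mathcal N(M\oplus X)\subseteq I$ and $\mathcal N(M\oplus Y)\subseteq J$, and $f$, $g$ remain approximations in $\C/\mathcal N$. So Theorems \ref{thm-link} and \ref{thm-converse}, applied in the categories $\C/\mathcal N$, describe all $\xi$-pairs.

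\begin{Koro}\label{cor-largest}
Let $f$ and $g$ be left and right $\add(M)$-approximations. The following are equivalent.

$(1)$ $(\cogh_M(M\oplus X),\gh_M(M\oplus Y))$ is a $\xi$-pair.

$(2)$ There is a $\xi$-pair $(I,J)$ with $I(M)=0$.

$(3)$ $\xi$ is $M$-exact, and each endomorphism of $X$ or of $Y$ extends to a chain endomorphism of $\xi$.
\end{Koro}

\begin{proof}
The pair in (1) is $(I_E,J_E)$, and $E$ is full as soon as some linking ring is full. Now apply the two theorems.
\end{proof}

A symmetric approximation sequence in the sense of \cite[Definition 3.1]{CH} is an $M$-exact complex such that $f$ is a left approximation and a pseudo-kernel of $f_1$, and $g$ is a right approximation and a pseudo-cokernel of $f_{n-1}$. An endomorphism of $X$ then extends to $T$, and to $Y$ by the pseudo-cokernel property. The dual holds for $Y$, so (3) is satisfied. Thus the corollary contains \cite[Theorem 1.1]{CH}. For a higher exact sequence in the sense of \cite{Pan}, the ideals $I_E$ and $J_E$ vanish, and Theorem \ref{thm-link} with $S=E$ is \cite[Theorem 1.1]{Pan}.

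\begin{Prop}\label{prop-least}
Let $f$ and $g$ be left and right $\add(M)$-approximations.

$(1)$ Every $\xi$-pair $(I,J)$ satisfies $I\supseteq I_0$ and $J\supseteq J_0$.

$(2)$ If $(I_0,J_0)$ is a $\xi$-pair, then there is an order isomorphism between the intervals of ideals $[I_0,\cogh_M(M\oplus X)]$ and $[J_0,\gh_M(M\oplus Y)]$, under which corresponding ideals form $\xi$-pairs.
\end{Prop}

\begin{proof}
(1) A morphism $a:M\to X$ with $af=0$ defines a chain map $M[n]\to T$. It must vanish over $\Lambda/I$, so $a\in I$. Let $b:Y\to M$ satisfy $gb=0$. The only component of $\alpha(b):T\to M$ is $\iota\alpha(b)=\alpha(gb)=0$, so $b\in J$. These morphisms generate $I_0$ and $J_0$.

(2) By Theorem \ref{thm-converse}, $(I_0,J_0)=(I_S,J_S)$ for a full linking ring $S$. Let $S'$ be a ring with $S\subseteq S'\subseteq E$. An element of $S'$ has the same last component as some element of $S$, so Lemma \ref{lem-htp}(2) gives $S'=S+\lambda(I_{S'}(X))$. Conversely, if $I$ lies in the first interval, then $S':=S+\lambda(I(X))$ is a subring of $E$ with $I_{S'}=I$. Thus $S'\mapsto I_{S'}$ is an order isomorphism from the rings between $S$ and $E$ to the first interval. Dually, $S'\mapsto J_{S'}$ is an order isomorphism to the second. Each $(I_{S'},J_{S'})$ is a $\xi$-pair by Theorem \ref{thm-link}.
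\end{proof}

\section{The least ideals in triangulated and weakly angulated categories}

We now show that the lower bound in Proposition \ref{prop-least} is attained in the two cases of Theorem \ref{intro-2}. In both, $\xi$ is $M$-exact and $f$, $g$ are approximations. The ideals $I_S$ and $I_0$ can differ only at $X$, and $J_S$ and $J_0$ only at $Y$. So it suffices to find a full linking ring $S$ with
\begin{equation}\label{eq-goal}
I_S(X)\subseteq I_0(X)\quad\mbox{and}\quad J_S(Y)\subseteq J_0(Y).
\end{equation}

\subsection{Triangulated categories with a model}

\begin{Theo}\label{thm-model}
Let $\C$ be a triangulated category with a model, and let
\[
X_{i-1}\lraf{a_i}M_i\lraf{b_i}X_i\lra\Sigma X_{i-1}\qquad(1\leq i\leq n)
\]
be triangles in which $a_i$ is a left and $b_i$ is a right $\add(M)$-approximation. Let $\xi$ be their splice: $X=X_0$, $Y=X_n$, $f=a_1$, $g=b_n$, and $f_i=b_ia_{i+1}$ for $0<i<n$. Suppose that $\xi$ is $M$-exact, which is automatic for $n=1$. Then $(I_0,J_0)$ is a $\xi$-pair.
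\end{Theo}

The model enters only through the next lemma. It is a form of Neeman's observation \cite{Ne1} on the indeterminacy of natural completions of morphisms of triangles. For Frobenius categories, see \cite[Section 3]{Du}.

\begin{Lem}\label{lem-model}
Let $X\xrightarrow{f}Z\xrightarrow{g}Y\to\Sigma X$ be a triangle in a triangulated category with a model. There is a subring $S$ of the ring of chain endomorphisms $(u,m,v)$ of $X\to Z\to Y$ with the following properties.

$(1)$ $S$ contains the null-homotopic maps.

$(2)$ Each pair $(u,m)$ with $uf=fm$, and each pair $(m,v)$ with $mg=gv$, extends to an element of $S$.

$(3)$ If $(0,0,v)\in S$, then $v=bg$ for some $b:Y\to Z$ with $gb=0$. If $(u,0,0)\in S$, then $u=fa$ for some $a:Z\to X$ with $af=0$.
\end{Lem}

\begin{proof}
We may work in the homotopy category of a stable $\infty$-category $\mathscr S$. Let $\mathscr E$ be the $\infty$-category of cofibre sequences $A=(A_0\to A_1\to A_2)$ in $\mathscr S$. We use the following facts from \cite[Sections 1.1.1--1.1.3]{Lu}. Cofibre sequences and fibre sequences coincide. Restriction to either arrow is an equivalence from $\mathscr E$ to the stable $\infty$-category $\operatorname{Fun}(\Delta^1,\mathscr S)$. Up to isomorphism, the given triangle comes from an object $Q$ of $\mathscr E$.

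Write $[-,-]$ for homotopy classes of maps. Let $S$ be the image of the ring $[Q,Q]$ under evaluation at the three terms.

For $A,B\in\mathscr E$, the space $\Map(A,B)$ is the homotopy pullback of $\Map(A_0,B_0)$ and $\Map(A_1,B_1)$ over $\Map(A_0,B_1)$. This gives an exact sequence
\begin{equation}\label{eq-MV}
[\Sigma A_0,B_1]\lraf{\delta}[A,B]\lra[A_0,B_0]\oplus[A_1,B_1]\lra[A_0,B_1],
\end{equation}
natural in $A$ and $B$. Thus every homotopy commutative square between the first arrows of $A$ and $B$ lifts to $[A,B]$. The same holds for the second arrows. This proves (2).

Let $R:=(0\to Z\xrightarrow{1}Z)$. By lifting squares we find $j:R\to Q$ with components $(0,1,g)$ and, for each $b:Y\to Z$, a morphism $Q\to R$ with components $(0,gb,b)$. Hence $(0,gb,bg)\in S$.

Next let $e\in[Q,Q]$ have components $(0,0,v)$. By \eqref{eq-MV}, $e=\delta(x)$ for some $x\in[\Sigma X,Z]$. The middle component of $j$ is the identity, so naturality gives $e=e'j$, where $e'$ is the image of $x$ in $[Q,R]$. By \eqref{eq-MV} again, $e'$ has components $(0,0,b)$ for some $b$. Therefore $gb=0$ and $v=bg$.

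The remaining halves of (1) and (3) follow by applying these arguments to $\mathscr S^{\rm op}$, which leads to the same set $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-model}]
Let $S_i$ be the ring given by Lemma \ref{lem-model} for the $i$-th triangle. Let $S$ consist of the tuples $(v_0,m_1,\dots,m_n,v_n)$ for which there exist $v_i\in\End_\C(X_i)$, $0<i<n$, such that
\[
(v_{i-1},m_i,v_i)\in S_i\qquad(1\leq i\leq n).
\]
This is a subring of $E$. By the approximation properties and Lemma \ref{lem-model}(2), each $S_i$ maps onto $\End_\C(X_{i-1})$ and onto $\End_\C(X_i)$. Hence $S$ maps onto $\End_\C(X)$ and $\End_\C(Y)$.

Given a homotopy $s$, put $v_0=a_1s^1$, $v_n=s^{n+1}b_n$, and $v_i=a_{i+1}s^{i+1}b_i$ for $0<i<n$. Then each $(v_{i-1},(\partial s)^i,v_i)$ is null-homotopic. So $\partial s\in S$, and $S$ is a full linking ring.

Suppose that $\rho(v)\in S$, and choose the $v_i$ as above, with $v_0=0$ and $v_n=v$. If $v_{i-1}=0$, then Lemma \ref{lem-model}(3) gives $v_i=yb_i$ with $y:X_i\to M_i$ and $b_iy=0$. If moreover $i<n$, write $y=a_{i+1}c$. Then $f_ic=0$, so $c=f_{i+1}c'$ by $M$-exactness, and $y=a_{i+1}f_{i+1}c'=0$. By induction, $v_i=0$ for all $i<n$. For $i=n$ we get $v=yg$ with $gy=0$. Thus $v\in J_0(Y)$ by \eqref{eq-I0}. The other inclusion in \eqref{eq-goal} is dual.
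\end{proof}

\noindent\emph{Remark.} Let $\mathcal U$ be an $n$-cluster tilting subcategory of $\C$ with $\Sigma^n\mathcal U=\mathcal U$, and let $M\in\mathcal U$. The angles of the standard $(n+2)$-angulation of $\mathcal U$ \cite[Theorem 1]{GKO} are splices of triangles. Here $\Sigma X_{i-1}$ is an iterated extension of objects in $\Sigma\mathcal U,\dots,\Sigma^i\mathcal U$. So $\C(M,\Sigma X_{i-1})=0$ for $i<n$, and dually $\C(\Sigma^{-1}X_i,M)=0$ for $i>1$. Hence the theorem applies to every such angle with $M_i\in\add(M)$ in which $f$ and $g$ are approximations.

\subsection{Weakly angulated categories}

A \emph{weakly $(n+2)$-angulated category} \cite[Definition 4.1]{CH} is an additive category with an automorphism $\Sigma$ and a class of $(n+2)$-angles. The class contains the trivial angles and is closed under isomorphisms, direct sums, direct summands, and rotation in both directions with sign $(-1)^n$. Moreover, a commutative square between the first arrows of two angles extends to a morphism of angles.

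We use two facts from \cite[Lemma 4.2]{CH}. The functors $\C(U,-)$ and $\C(-,U)$ send angles to long exact sequences. A commutative ladder between the first $n+1$ terms of two angles extends to a morphism of angles.

A $k$-algebra $B$ is \emph{quasi-free} \cite{CQ} if homomorphisms from $B$ lift along surjections of $k$-algebras with square-zero kernel. Separable algebras and path algebras of finite quivers are examples.

\begin{Theo}\label{thm-smooth}
Let $\C$ be a weakly $(n+2)$-angulated category such that $\C$ and $\Sigma$ are linear over a field $k$. Let
\[
X\lraf{f}M_1\lra\cdots\lra M_n\lraf{g}Y\lraf{w}\Sigma X
\]
be an angle with $M_i\in\add(M)$, in which $f$ and $g$ are left and right $\add(M)$-approximations. If $B:=\End_\C(X)/\F_M(X)$ is quasi-free, then $(I_0,J_0)$ is a $\xi$-pair.
\end{Theo}

The complex $\xi$ is $M$-exact. The endomorphisms of the angle form a linking ring
\[
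E_w:=\{\phi\in E\mid\phi^{n+1}w=w\,\Sigma\phi^0\}.
\]
It is full, by the approximation properties and the rotation and extension axioms. We have $\lambda(u)\in E_w$ if and only if $uf=0$ and $w\,\Sigma u=0$, that is, $u\in\fcogh_M(X)$. The dual holds for $Y$. So Theorem \ref{thm-link} with $S=E_w$ is \cite[Theorem 1.2]{CH}, and we must find a smaller linking ring.

For $c:\Sigma X\to Y$, put
\[
h_c:=(\Sigma^{-1}(cw),0,\dots,0,wc)\in E_w.
\]
For $\phi\in E_w$ we have $\phi h_c=h_{(\Sigma\phi^0)c}$ and $h_c\phi=h_{c\phi^{n+1}}$. Hence $H_w:=H+\{h_c\mid c:\Sigma X\to Y\}$ is an ideal of $E_w$.

\begin{Lem}\label{lem-periodic}
If $\lambda(u)\in H_w$, then $u\in I_0(X)$. If $\rho(v)\in H_w$, then $v\in J_0(Y)$.
\end{Lem}

\begin{proof}
We claim that every $\phi\in H_w$ with $\phi^1=\dots=\phi^n=0$ has the form $h_c$. We may assume that $\phi=\partial s$. The sequence
\[
M_1\lraf{-f_1}\cdots\lraf{-f_n}Y\lraf{-w}\Sigma X\lraf{-\Sigma f}\Sigma M_1
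\]
differs from the rotation of our angle by an even number of signs, so it is an angle. The equations $\phi^i=0$ say that $s^1,\dots,s^{n+1}$ form a commutative ladder from its first $n+1$ terms to those of the original angle. Complete the ladder by a morphism $-c:\Sigma X\to Y$. The last two squares give $s^{n+1}g=wc$ and $\Sigma(fs^1)=cw$. Thus $\phi=h_c$, as claimed.

If $\lambda(u)=h_c$, then $wc=0$, so $c=(\Sigma f)c'$. Hence $u=fa$ with $a=\Sigma^{-1}(c'w)$, and $af=0$. If $\rho(v)=h_c$, then $cw=0$, so $c=c'g$. Hence $v=bg$ with $b=wc'$, and $gb=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Let $Z:=\lambda(\fcogh_M(X))$. This is an ideal of $E_w$. It has square zero, since elements of $\fcogh_M(X)$ both annihilate $f$ and factorize through $f$.

Let $\epsilon:E_w\to B$ be the surjection induced by $\phi\mapsto\phi^0$. Its kernel contains $H+Z$. Conversely, if $\epsilon(\phi)=0$, then $\phi^{n+1}w=w\,\Sigma\phi^0=0$, so $\phi^{n+1}$ factorizes through $g$. Subtracting an element of $H$ and using Lemma \ref{lem-htp}(2), we get $\phi\in H+Z$. Thus $B\cong E_w/(H+Z)$.

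The surjection $E_w/H_w\to E_w/(H_w+Z)$ has square-zero kernel. So the canonical map $B\to E_w/(H_w+Z)$ lifts to an algebra homomorphism $\sigma:B\to E_w/H_w$. Put
\[
S:=\{\phi\in E_w\mid\sigma(\epsilon(\phi))=\phi+H_w\}.
\]
This is a linking ring. For any $\phi\in E_w$ there is $\zeta\in Z$ with $\sigma(\epsilon(\phi))=\phi+\zeta+H_w$, and then $\phi+\zeta\in S$. Hence $E_w=S+Z$. The image of $Z$ in $\End_\C(Y)$ is zero, and its image in $\End_\C(X)$ lies in $f\,\C(M_1,X)\subseteq S_X$. So $S$ is full.

An element of $S$ of the form $\lambda(u)$ or $\rho(v)$ is annihilated by $\epsilon$, and therefore lies in $H_w$. Now Lemma \ref{lem-periodic} gives \eqref{eq-goal}.
\end{proof}

\begin{Koro}\label{cor-zero}
In the situation of Theorem \ref{thm-model} or \ref{thm-smooth}, the pair $(0,0)$ is a $\xi$-pair if and only if $\C(M,f)$ and $\C(g,M)$ are injective. In particular, $\Lambda$ and $\Gamma$ are derived equivalent if $\C$ is Hom-finite over a field and has a Serre functor $\nu$ with $\add(\nu M)=\add(M)$.
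\end{Koro}

\begin{proof}
The first statement follows from Section \ref{sec-ghost}, Proposition \ref{prop-least}(1) and the two theorems. For the second, note that $\C(M,f)$ and $\C(g,\nu M)$ are dual to the surjections $\C(f,\nu M)$ and $\C(M,g)$.
\end{proof}

\section{Triangulated categories in which the least ideals fail}

In this section we change the endomorphism ring of one indecomposable object of a triangulated category, and of its shifts, while keeping the category triangulated. The construction is suggested by the triangulation of $\proj{\mathbb Z/4}$ due to Muro, Schwede and Strickland \cite{MSS}, and our verification of the octahedral axiom follows the pattern of theirs. Other triangulated categories without models appear in \cite{RV} and \cite{DM,HL}.

\subsection{Deforming a triangulated category at one object}

Let $V$ be a ring with a central element $\pi\neq0$ such that $\pi^2=0$ and $K:=V/\pi V$ is a field. Then $V$ is local, and the annihilator of $\pi$ is $\pi V$.

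Let $\T$ be a Hom-finite Krull--Schmidt triangulated $K$-category whose suspension $\Sigma$ is an automorphism. Let $Y$ be an indecomposable object with $\End_\T(Y)/\rad=K$ whose shifts are pairwise non-isomorphic. Assume that there is a nonzero radical endomorphism $z$ of $Y$ such that
\begin{equation}\label{eq-socle}
zr=0\quad\mbox{and}\quad r'z=0\quad\mbox{for all radical morphisms } r:Y\to U,\ r':U\to Y .
\end{equation}

Define a functor $\mu$ from $\T$ to finite-dimensional graded $K$-spaces by
\[
\mu(U)_i:=\T(Y,\Sigma^iU)/\rad(Y,\Sigma^iU).
\]
If a morphism is written as a matrix of maps between indecomposables, then $\mu$ records the residues of the entries between equal shifts of $Y$. So $\mu$ is full, and it turns $\Sigma$ into the shift of grading.

Assign to $\Sigma^iY$ the endomorphism $\Sigma^iz$, and assign zero to indecomposables not isomorphic to a shift of $Y$. By \eqref{eq-socle}, this extends to a natural endomorphism $z$ of the identity functor which commutes with $\Sigma$. It satisfies
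\begin{equation}\label{eq-z}
\mu(z)=0,\qquad zh=0\iff\mu(h)=0 .
\end{equation}

Let $\hat\T$ be the following additive category. An object is a pair $(U,P)$, where $U\in\T$ and $P$ is a finitely generated graded free $V$-module, together with an identification $P/\pi P=\mu(U)$. A morphism is a pair $(h,\tilde h)$, where $h$ is a morphism in $\T$ and $\tilde h$ is a graded $V$-linear lift of $\mu(h)$. Every $h$ and every $\tilde h$ occurs in such a pair. The functor $\Sigma$ acts on both components.

The morphisms $(zh,-\pi\tilde h)$, with $(h,\tilde h)$ in $\hat\T$, form a $\Sigma$-stable ideal. Let $\T_V$ be the quotient category, and write $[h,\tilde h]$ for the class of $(h,\tilde h)$. The functor $\mu$ descends to $\T_V$, and the following holds.

\medskip
$(*)$ \emph{For each morphism $x$ of $\T_V$ and each lift $\tilde h$ of $\mu(x)$, there is exactly one $h$ with $x=[h,\tilde h]$.}
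\medskip

\noindent Indeed, two lifts differ by a multiple of $\pi$, which gives existence. For uniqueness, let $(l,\tilde l)$ be a morphism with $\pi\tilde l=0$. Then $\mu(l)=0$, and so $zl=0$ by \eqref{eq-z}.

Call a bounded complex of free $V$-modules \emph{split} if it is a finite direct sum of shifts of $V$ and of $V\xrightarrow{1}V$. A graded map is \emph{split} if it is a split two-term complex in each degree. Every bounded complex of finite-dimensional $K$-spaces is the reduction of a split complex. Every chain map between the reductions of two split complexes lifts, as one checks on the indecomposable summands. Lifts of isomorphisms are isomorphisms.

A sequence
\[
(U_0,P_0)\lra(U_1,P_1)\lra(U_2,P_2)\lra\Sigma(U_0,P_0)
\]
in $\hat\T$ is called \emph{standard} if its first component is a distinguished triangle and
\[
\cdots\lra(P_0)_i\lra(P_1)_i\lra(P_2)_i\lra(P_0)_{i+1}\lra\cdots
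\]
is a split complex. By the preceding paragraph, every distinguished triangle of $\T$ lifts to a standard sequence, and isomorphic triangles have isomorphic standard lifts.

\begin{Prop}\label{prop-deform}
The category $\T_V$ is triangulated. Its distinguished triangles are the sequences isomorphic to images of standard sequences.
\end{Prop}

\begin{proof}
Standard sequences include the trivial triangles $W\xrightarrow{1}W\to0\to\Sigma W$. They are closed under direct sums and under rotation in both directions. By $(*)$, any morphism of $\T_V$ can be written as $[h,\tilde h]$ with $\tilde h$ split. Complete $h$ to a triangle in $\T$ and take a standard lift. Its first arrow is isomorphic to $(h,\tilde h)$, since any two split lifts of $\mu(h)$ are related by isomorphisms which reduce to the identity. So every morphism lies in a distinguished triangle.

It remains to check the following axiom: each commutative square between the first arrows of two distinguished triangles extends to a morphism of triangles whose mapping cone is distinguished. Given the axioms already verified, this is equivalent to (TR3) together with the octahedral axiom; see \cite{Ne1} and \cite[Sections 1.3 and 1.4]{Ne2}.

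Since $\T$ is Krull--Schmidt, each of its triangles is a direct sum of rotations of trivial triangles and a triangle with three radical morphisms. Hence every distinguished triangle of $\T_V$ is isomorphic to some $C\oplus R$. Here $C$ is a direct sum of rotations of trivial triangles, and $R$ is \emph{reduced}: it comes from a standard sequence with morphisms $(a,0)$, $(b,0)$, $(c,0)$.

Next we show that $\T_V(W,-)$ is exact on distinguished triangles. By rotation it suffices to consider the middle term of a reduced triangle. Let $x=[h,\tilde h]$ satisfy $x[b,0]=0$. By $(*)$ we have $hb=0$. So $h$ factorizes through $a$, and $\mu(x)=0$. We may therefore choose the representative of $x$ with $\tilde h=0$. The same argument then gives $h=h'a$, and $x=[h',\tilde h'][a,0]$ for any lift $\tilde h'$ of $\mu(h')$. The proof for $\T_V(-,W)$ is dual.

Now take a commutative square between the first arrows of $C\oplus R$ and $C'\oplus R'$. It splits into squares between the summands. Consider one whose source or target is a rotation of a trivial triangle. If the source is $W\to0\to\Sigma W\to\Sigma W$, or the target is $0\to W\to W\to0$, then exactness provides the third morphism. In the other four cases the third morphism is forced, and the required squares commute.

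Morphisms from or to contractible triangles are null-homotopic, and homotopic morphisms have isomorphic mapping cones \cite[Section 1.3]{Ne2}. The cone of $0:C\to C'$ is a direct sum of rotations of trivial triangles. So we need only treat a square between $R$ and $R'$.

By $(*)$, write its two morphisms as $[u_0,\tilde u_0]$ and $[u_1,\tilde u_1]$ with $\tilde u_0$ and $\tilde u_1$ split. Commutativity means that $[u_0a',0]=[au_1,0]$, so $u_0a'=au_1$ in $\T$. Choose $u_2$ such that $(u_0,u_1,u_2)$ is a morphism of triangles in $\T$ with distinguished cone, and choose a split lift $\tilde u_2$ of $\mu(u_2)$.

The second components of the arrows of $R$ and $R'$ vanish, so the pairs $(u_j,\tilde u_j)$ form a morphism of sequences in $\hat\T$. The first component of its cone is distinguished. The second component is a direct sum of shifts of the two-term complexes given by $\tilde u_0,\tilde u_1,\tilde u_2$, so it is split. Thus the cone is standard.
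\end{proof}

\subsection{The counterexample}

We use two choices of $V$. Neither is a finite-dimensional algebra over any field.

(i) $V=\mathbb Z/p^2$ and $\pi=p$, for a prime $p$.

(ii) Let $k$ be a field of characteristic zero and $K=k(x,y)$. Let $V=K\oplus K\pi$, where $\pi$ is central with $\pi^2=0$, and $a*b=ab+(\partial_xa)(\partial_yb)\pi$ for $a,b\in K$. The Leibniz rule gives associativity. Commutators with $x$ and $y$ show that the centre is $k\oplus K\pi$. So $V$ is not finitely generated over its centre.

In case (i) the category $\T_V$ has finite morphism sets, and in case (ii) it is $k$-linear.

\begin{Theo}\label{thm-counter}
For each of these rings $V$, there is a triangulated category $\T_V$ with a mutation triangle $X\to M\to Y\to\Sigma X$ such that $I_0=0$ and $J_0=0$, while $\Lambda$ and $\Gamma$ are not derived equivalent. More precisely, $\fcogh_M(M\oplus X)$ and $\fgh_M(M\oplus Y)$ are nonzero, and no strictly smaller pair of ideals has derived equivalent quotients.
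\end{Theo}

\begin{proof}
Let $A$ be the symmetric Nakayama $K$-algebra with two indecomposable projectives $X$ and $M$, arrows $f:X\to M$ and $\beta:M\to X$, and relations $f\beta f=0=\beta f\beta$. In $\T:=\Kb{\proj{A}}$, form the triangle
\[
X\lraf{f}M\lraf{g}Y\lra\Sigma X,\qquad Y=(X\xrightarrow{f}M).
\]
It is a mutation triangle, since $\T(X,M)=Kf$ and $\T(M,\Sigma X)=0$. The maps $\T(M,f)$ and $\T(g,M)$ are injective, since $\beta f\neq0$ and $\T(\Sigma X,M)=0$.

The chain endomorphisms of $Y$ have basis $1$, $(f\beta,0)$, $(0,\beta f)$, and the null-homotopic ones are the multiples of $(f\beta,\beta f)$. So $\End_\T(Y)=K[z]/(z^2)$, where $z$ is the class of $(0,\beta f)$. Note that $z$ factorizes through $g$, and that $gz=0$.

Since $A$ is symmetric, the identity is a Serre functor of $\T$ (see \cite[I.4.6]{Ha}). Hence there is a linear form $t$ on $\End_\T(Y)$ such that $(r,r')\mapsto t(rr')$ is a perfect pairing between $\T(Y,U)$ and $\T(U,Y)$ for all $U$. If $r$ or $r'$ is radical, then $rr'\in Kz$, so $t(zrr')=0=t(rr'z)$. This proves \eqref{eq-socle}, and Proposition \ref{prop-deform} applies.

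Lift the triangle to $\T_V$, keeping the names of its objects. We have $\mu(X)=0=\mu(M)$. By $(*)$, the morphism groups starting or ending in $X$ or $M$ are the same as in $\T$. So the lift is a mutation triangle with $\Lambda=A$, $I_0=0$ and $J_0=0$.

On the other hand, consider the ring homomorphism
\[
V\lra\End_{\T_V}(Y),\qquad v\longmapsto[\bar v1_Y,v],
\]
where $\bar v$ is the residue of $v$. Its kernel is zero by \eqref{eq-z}. It is surjective because $[\bar v1_Y+\bar v'z,v]=[\bar v1_Y,v+\pi v']$. So $V$ is a corner ring of $\Gamma$. By Rickard's theorem, a ring derived equivalent to a finite-dimensional $K$-algebra is again such an algebra, and so are its corner rings. Therefore $\Gamma$ is not derived equivalent to any quotient of $A$.

Finally, $\fcogh_M(M\oplus X)=Kf\beta$ and $\fgh_M(M\oplus Y)=\pi V$ are minimal nonzero ideals. The only pair left to exclude is $(0,\pi V)$. By \cite[Theorem 1.2]{CH}, the ring $\Gamma/\pi V$ is derived equivalent to $A/Kf\beta$, which has global dimension two. Since $A$ has infinite global dimension, it is not derived equivalent to $\Gamma/\pi V$.
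\end{proof}

\noindent\emph{Remark.} By Theorem \ref{thm-model}, these categories have no model. Case (ii) also shows that quasi-freeness cannot be omitted from Theorem \ref{thm-smooth}. We do not know whether there is a counterexample which is Hom-finite over an algebraically closed field.

\section{Examples}

The following examples compare our results with those of \cite{CH}. All algebras are finite-dimensional over a field $k$.

\begin{Ex}
Let $A=M\oplus X$ be a decomposition of an algebra into projective modules. Let $Y$ be the cone in $\C:=\Kb{\proj{A}}$ of a left $\add(M)$-approximation $f$ of $X$. Since $\C(M,\Sigma X)=0=\C(\Sigma X,M)$, we get a mutation triangle with $J_0=0$. By Theorem \ref{thm-model}, the whole endomorphism algebra $\Gamma$ of the silting mutation $M\oplus Y$ is derived equivalent to $A/I_0$.

For instance, let $A$ have arrows $f:X\to M$ and $\beta,\gamma:M\to X$, and a loop $\ell$ at $X$. As relations take all paths of length at least two except $f\beta$, $f\gamma$ and $\beta f$. The ideals are as follows.
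\[
\begin{array}{c|cccc}
I&0&\pcogh_M&\fcogh_M&\cogh_M\\ \hline
\mbox{basis of }I&\emptyset&\{\gamma,f\gamma\}&\{\gamma,f\gamma,f\beta\}&\{\gamma,f\gamma,f\beta,\ell\}\\
\mbox{Cartan determinant of }A/I&6&5&3&1
\end{array}
\]
The Cartan determinant is a derived invariant. So $\Gamma$ is derived equivalent to the second of these algebras and to none of the others. In particular, some ideal is needed even in algebraic triangulated categories, contrary to a corollary in Section 3 of the preprint \cite{Ch2}.
\end{Ex}

\begin{Ex}
Let $A$ be the quotient of $\Lambda$ by $\fcogh_M$ or by $\cogh_M$, and let $e$ be the idempotent of $M\neq0$. By the definition of these ideals, $AeA$ meets the ideal $L:=\{a\in A\mid aAe=0\}$ in zero. If $A$ is symmetric, then $L$ is the orthogonal space of $AeA$, so $A=AeA\times L$. If $A$ is also connected, then $Ae$ is a progenerator.

Thus, between connected symmetric algebras, the two main theorems of \cite{CH} produce only Morita equivalences. By contrast, Corollary \ref{cor-zero} gives a derived equivalence between the symmetric algebras $\Lambda$ and $\Gamma$ for every mutation triangle in a $0$-Calabi--Yau category with a model. Unlike \cite[Theorem 4.1]{Du}, it imposes no condition on the shifts of $M$.
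\end{Ex}

\begin{Ex}
Let $\C$ be the category of projectives over the radical square zero algebra with vertices $X,M,Y$ and arrows $f:X\to M$, $g:M\to Y$ and $b:Y\to M$. Then $f$ and $g$ are approximations, and $X\to M\to Y$ satisfies Corollary \ref{cor-largest}(3). However, $bg=0$ and $b$ does not factorize through $f$. So this is not a symmetric approximation sequence, even in $\add(M\oplus X\oplus Y)$.
\end{Ex}

\end{document}
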